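\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Fisher-KPP propagation in the presence of a line:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Berestycki, Roquejoffre and Rossi determined the long time behaviour
of a Fisher-KPP population in a half-plane bordered by a line with its own
diffusion, transport and reaction. We give a simpler proof of their theorem,
under the same hypotheses. The lower bound on the spreading speed comes from one
explicit $C^2$ subsolution: the critical exponential times the cube of a
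truncated quadratic polynomial. No auxiliary problem in a strip, complex
exponent or generalised subsolution is needed. The enhancement threshold and the
limits for large diffusion or transport are read off a one-variable formula for
the speed.
\end{abstract}

\section{Introduction}

In \cite{BRR1}, Berestycki, Roquejoffre and Rossi proposed a system describing
how a line of fast diffusion, the road, affects an invasion in the adjacent
field. In \cite{BRR} they added transport and reaction on the road, and found
exactly when the road speeds up the invasion. The purpose of this note is to
give a simpler proof of the main theorem of \cite{BRR}. Its hardest step, the
lower bound on the speed, is reduced to differentiating an explicit function.

Let $\Omega=\R\times(0,+\infty)$. The densities $u(x,t)$ on the road and
$v(x,y,t)$ in the field solve
\begin{equation}\label{sys}
\begin{cases}
u_t-Du_{xx}+qu_x=\nu v(x,0,t)-\mu u+g(u) & x\in\R,\ t>0\\
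v_t-d\Delta v=f(v) & (x,y)\in\Omega,\ t>0\\
-dv_y(x,0,t)=\mu u(x,t)-\nu v(x,0,t) & x\in\R,\ t>0,
\end{cases}
\end{equation}
where $d,D,\mu,\nu>0$ and $q\in\R$. The functions $f,g\in C^1([0,+\infty))$
satisfy $f(0)=f(1)=g(0)=0$, $f>0$ in $(0,1)$, $f<0$ in $(1,+\infty)$, and
$g(S)\leq0$ for some $S>0$. In addition, we assume throughout one of the
following:
\begin{itemize}
\item[(A)] $f(s)/s$ and $g(s)/s$ are nonincreasing for $s>0$;
\item[(B)] $f(s)\leq f'(0)s$ for $s>0$, and $g(s)=-\rho s$ with $\rho\geq0$.
\end{itemize}
Put $f_0=f'(0)$, $g_0=g'(0)$ and $c_K=2\sqrt{df_0}$. In both cases $f_0>0$,
$f(s)\leq f_0s$, $g(s)\leq g_0s$, and $g\leq0$ on $[S,+\infty)$.

We write $Z(x,y,t)=(u(x,t),v(x,y,t))$ and compare pairs componentwise. Solutions
are classical, nonnegative, bounded and continuous up to $t=0$. Suppose that
\eqref{sys} has a unique positive bounded stationary solution $(U,V(y))$. As in
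\cite{BRR}, the numbers $w_*^\pm$ are called \emph{asymptotic speeds of
spreading} if every solution with a nonzero, compactly supported initial datum
satisfies, for all $\e,a>0$,
\begin{gather}
\lim_{t\to+\infty}\ \sup_{\pm x>(w_*^\pm+\e)t,\ y\geq0}|Z(x,y,t)|=0,
\label{out}\\
\lim_{t\to+\infty}\ \sup_{-(w_*^--\e)t<x<(w_*^+-\e)t,\ 0\leq y<a}
|Z(x,y,t)-(U,V(y))|=0.\label{in}
\end{gather}

\subsection{Statement of the main results}

Under (A), the following statement is the main theorem of \cite{BRR},
Theorem~1.2 there. Under (B), it contains Theorem~1.1 of that paper.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] \emph{(Liouville-type result).} System \eqref{sys} has exactly one
positive bounded stationary solution $(U,V)$. The function $U$ is constant and
$V$ depends only on $y$.
\item[(ii)] \emph{(Spreading).} The asymptotic speeds of spreading $w_*^\pm$
exist.
\item[(iii)] \emph{(Spreading velocity).} One has $w_*^\pm\geq c_K$, with
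equality if and only if
\[\frac Dd\leq2-\frac{g_0}{f_0}\mp\frac q{\sqrt{df_0}}.\]
\end{enumerate}
\end{theorem}

The formula for the speed obtained on the way also gives the remaining theorem
of \cite{BRR} in a few lines.

\begin{theorem}\label{limits}
As $D\to+\infty$, $w_*^\pm/\sqrt D$ tends to a positive number independent of
$q$. As $q\to\pm\infty$, $w_*^\pm/|q|$ tends to a number independent of $D$,
which equals $1$ if $g_0\geq\mu$ and lies in $(0,1)$ if $g_0<\mu$.
\end{theorem}

\subsection{The method and its sources}

The difficulty is to show that solutions do reach the speed $w_*$ of the slowest
exponential supersolution. In \cite{BRR1,BRR}, the field is truncated to a wide
strip, and the dispersion curves of the strip are compared with those of the
half-plane. Rouch\'e's theorem then gives complex exponential solutions. Their
real parts are cut off and handled by a comparison principle for generalised
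subsolutions. Later approaches use principal eigenvalues of truncated fields
(Giletti, Monsaingeon and Zhou \cite{GMZ}), monotone dynamical systems in strips
(Zhang \cite{Zh}), or flux-limited viscosity solutions of a Hamilton-Jacobi
equation (Henderson and Lam \cite{HL}).

Here all this is replaced by a formula. Suppose that $w_*>c_K$, and let
$e^{-\alpha(x-w_*t)}(1,\gamma e^{-\beta y})$ be the critical exponential. For
$c$ slightly below $w_*$ and $R$ large, small multiples of
\[
\ul u=e^{-\alpha\xi}\big(R+\sigma^2\ell^2-\xi^2\big)_+^3,\qquad
\ul v=\gamma e^{-\alpha\xi-\beta y}
\big(R-(\xi+\sigma(y+\ell))^2-y^2\big)_+^3,\qquad \xi=x-ct,
\]
are classical subsolutions, where $\ell=d/(\nu+d\beta)$ and
$\sigma=\beta'(\alpha)$ is the slope of the dispersion relation. The exponents
are not perturbed. Lowering the speed by $\e$ gains a growth rate $\alpha\e$,
while the resulting drift costs only $O(\e^2)$.

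This construction is, to our knowledge, new, but it combines two known ideas.
Barriers such as $(R^2-|x|^2)^2$ are classical for scalar equations, see
\cite{BNV}, and \cite{BHRossi} for radial subsolutions in the presence of a
drift. The affine functions $\xi$ and $\xi+\sigma(y+\ell)$ come from
differentiating the exponential solution with respect to $\alpha$; correctors of
this kind are used for periodic KPP equations in \cite{HNRR}.

The other steps are adapted from the literature, and are proved here in full.
Proposition~\ref{comp}, Lemma~\ref{trap} and case (B) of Proposition~\ref{uniq}
follow \cite{BRR1,BRR}. Case (A) uses the scaling argument of
\cite{BHRoques,GMZ}. The expression $\min\Lambda(\alpha)/\alpha$ for the speed
appears in \cite{GMZ}, and for $q=0$, $g\equiv0$ our $\Lambda$ is the road
Hamiltonian of \cite{HL}.

\subsection{Organization of the paper}

Section~\ref{s2} contains the comparison principle, a cut-off inequality, and
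first bounds on solutions for large times. Part (i) of Theorem~\ref{main} is
proved in Section~\ref{s3}, and parts (ii) and (iii) in Section~\ref{s4}.
Section~\ref{s5}, which is not needed for Theorem~\ref{main}, proves
Theorem~\ref{limits}.

\section{Long time behaviour}\label{s2}

Subsolutions and supersolutions are classical, nonnegative, continuous up to
$t=0$, and satisfy \eqref{sys} with $\leq$ and $\geq$ respectively. For instance,
$M(\nu,\mu)$ is a supersolution as soon as $M\nu\geq S$ and $M\mu\geq1$.

Besides the scalar strong maximum principle and Hopf's lemma, we take for granted
only two standard facts. First, every nonnegative, bounded, continuous initial
datum generates a solution. This is the setting in which Theorem~\ref{main} is
stated, and it is obtained by monotone iteration between $0$ and $M(\nu,\mu)$
(\cite[Proposition 3.1]{BRR1}, \cite[Section 2]{BRR}). Second, by local
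parabolic estimates \cite{LSU}, a solution that is monotone in $t$ converges to a
stationary solution, locally uniformly in $\ol\Omega$.

The comparison principle is proved in \cite{BRR1} for $g\equiv0$. We include the
argument for general $g$.

\begin{proposition}\label{comp}
Let $\ul Z$ be a bounded subsolution and $\ol Z$ a supersolution, with
$\ul Z\leq\ol Z$ at $t=0$. Then $\ul Z\leq\ol Z$ for all $t$. Unless the initial
data coincide, both inequalities are strict for $(x,y)\in\ol\Omega$, $t>0$.
\end{proposition}

\begin{proof}
Let $(\tilde u,\tilde v)=\ol Z-\ul Z$, and let $L$ be a Lipschitz constant for
$f$ and $g$ on $[0,\sup|\ul Z|]$. Set $\zeta=\eta e^{Kt}(1+x^2+y^2)$, with
$\eta>0$ and $K>4d+2D+|q|+2\mu+L$. The functions
$A=\tilde u+\nu\zeta|_{y=0}$ and $B=\tilde v+2\mu\zeta$ are positive at $t=0$,
and for large $|(x,y)|$ uniformly in $t$. Suppose there is a first time at which
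one of them vanishes. At a zero of $A$, a zero of $B$ with $y>0$, or a zero of
$B$ with $y=0$, we get respectively
\begin{align*}
0&\geq A_t-DA_{xx}+qA_x\geq\nu(K-2D-|q|-2\mu-L)\zeta,\\
0&\geq B_t-d\Delta B\geq2\mu(K-4d-L)\zeta,\\
0&\geq-dB_y+\nu B-\mu A\geq\mu\nu\zeta.
\end{align*}
All three are absurd. Letting $\eta\to0$ gives $\tilde u,\tilde v\geq0$.

Now $\tilde u$ and $\tilde v$ are supersolutions of linear scalar equations with
locally bounded coefficients, and $-d\tilde v_y+\nu\tilde v\geq\mu\tilde u\geq0$
on $y=0$. If $\tilde v$ has a zero at time $T>0$, the strong maximum principle
and Hopf's lemma give $\tilde v\equiv0$ for $t\leq T$, and then $\tilde u\equiv0$
for $t\leq T$ by the boundary inequality. If $\tilde u$ has a zero at time $T$,
then $\tilde u\equiv0$ for $t\leq T$. The first equation then forces
$\tilde v=0$ on $y=0$, which is the previous case.
\end{proof}

Call \emph{bump of speed $c$} a nonzero pair $W$ of nonnegative, compactly
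supported $C^2$ functions on $\R$ and $\ol\Omega$ such that, for some
$\lambda>0$, $W(x-ct,y)$ is a subsolution of
\begin{equation}\label{lin}
\begin{cases}
u_t-Du_{xx}+qu_x=\nu v(x,0,t)-\mu u+(g_0-\lambda)u\\
v_t-d\Delta v=(f_0-\lambda)v\\
-dv_y(x,0,t)=\mu u-\nu v(x,0,t).
\end{cases}
\end{equation}
Then $\eta W(x-ct,y)$ is a subsolution of \eqref{sys} for all small $\eta>0$. A
nonzero solution $Z$ is positive at time $1$ by Proposition~\ref{comp}. Hence,
for all small $\eta>0$,
\begin{equation}\label{above}
Z(x,y,1+\tau)\geq\eta W(x-c\tau,y)\qquad\text{for }(x,y)\in\ol\Omega,\ \tau\geq0.
\end{equation}
All our bumps are built from the convex, nonincreasing $C^2$ function
\[H(r)=(R-r)_+^3.\]

\begin{lemma}\label{cut}
Let $P$ be a quadratic polynomial on $\R^n$ with positive definite Hessian. Let
$\kappa,\lambda,C>0$ and $0\leq\e\leq\sqrt{\kappa\lambda}$. Then, for all large
$R$,
\[\kappa H''(P)|\nabla P|^2+H'(P)\big(C+\e|\nabla P|\big)+\lambda H(P)\geq0
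\quad\text{in }\R^n.\]
\end{lemma}

\begin{proof}
Only the points where $s:=R-P>0$ matter. Let $G=|\nabla P|$. Since
$3\e sG\leq3\kappa G^2+\frac34\lambda s^2$, the left-hand side divided by $s$ is
\[6\kappa G^2-3Cs-3\e sG+\lambda s^2\ \geq\ 3\kappa G^2-3Cs+\tfrac14\lambda s^2.\]
This is nonnegative if $s\geq12C/\lambda$. Otherwise $P>R-12C/\lambda$. As
$G\to+\infty$ when $P\to+\infty$, for large $R$ this forces
$\kappa G^2\geq12C^2/\lambda>Cs$.
\end{proof}

\begin{lemma}\label{field}
There is a bump of speed $c$ for every $c\in[0,c_K)$.
\end{lemma}

\begin{proof}
Let $2\lambda=f_0-c^2/(4d)>0$. By Lemma~\ref{cut} with $\kappa=d$, $C=4d$ and
$\e=0$, the function $\psi=H(x^2+y^2)$ satisfies $d\Delta\psi+\lambda\psi\geq0$
for large $R$. Take
\[W=\big(0,\ e^{-cx/(2d)}\psi(x,y-\sqrt R-1)\big).\]
It vanishes near the road, and the second component $v$ of $W(x-ct,y)$ satisfies
$v_t-d\Delta v\leq(c^2/(4d)+\lambda)v=(f_0-\lambda)v$.
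\end{proof}

\begin{lemma}\label{trap}
For every nonzero solution $Z$, there are positive, bounded, $x$-independent
stationary solutions $Z_1$ and $Z_2$ such that
\[Z_1\leq\liminf_{t\to+\infty}Z\leq\limsup_{t\to+\infty}Z\leq Z_2
\quad\text{locally uniformly in }\ol\Omega.\]
\end{lemma}

\begin{proof}
Let $W$ be a bump of speed $0$, and take $\eta$ small and $M$ large. Let $\ul Z$
and $\ol Z$ be the solutions with data $\eta W$ and $M(\nu,\mu)$. By comparison,
$\ul Z$ is nondecreasing in $t$, $\ol Z$ is nonincreasing in $t$ and independent
of $x$, and
\[\ul Z(\cdot,t-1)\leq Z(\cdot,t)\leq\ol Z(\cdot,t)\qquad\text{for }t\geq1.\]
So $\ul Z$ and $\ol Z$ converge to stationary solutions $0<Z_1\leq Z_2$, and
$Z_2$ is independent of $x$.

Proposition~\ref{comp} gives $Z_1>\eta W$. As $W$ has compact support,
$Z_1(x+h,y)\geq\eta W(x,y)$ for all small $|h|$. Hence
$Z_1(x+h,y)\geq\ul Z(x,y,t)$ for all $t$, and so $Z_1(x+h,y)\geq Z_1(x,y)$.
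Since $h$ may have either sign, $Z_1$ is independent of $x$.
\end{proof}

\section{Liouville-type result}\label{s3}

\begin{proposition}\label{uniq}
There is at most one positive, bounded, $x$-independent stationary solution.
\end{proposition}

\begin{proof}
Let $(U,V)$ be such a solution, so that $-dV''=f(V)$. If $V<1$ and $V'\leq0$ at
some point, then $V$ is strictly concave and decreasing from there on, and
reaches $0$. If $V>1$ and $V'\geq0$ at some point, then $V$ is strictly convex and
increasing from there on, and is unbounded. Therefore
\begin{equation}\label{sign}
V'>0\text{ where }V<1,\qquad V'<0\text{ where }V>1.
\end{equation}
So $V$ converges monotonically to a positive limit, which must be a zero of $f$.
Thus $V(+\infty)=1$, and $V'(+\infty)=0$ because $V''$ is bounded.

\emph{Case} (A). Given two such solutions, let
$\theta=\min\big(U_1/U_2,\ \inf V_1/V_2\big)$, and suppose that $\theta<1$. Since
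$V_1/V_2\to1$ at infinity, $\theta$ is positive and is attained. So
$\theta(U_2,V_2)$ touches $(U_1,V_1)$ from below, without coinciding with it. By
(A), $\theta(U_2,V_2)$ is a subsolution, and this contradicts
Proposition~\ref{comp}. Hence $(U_1,V_1)\geq(U_2,V_2)$, and equality follows by
symmetry.

\emph{Case} (B). The first and third equations give $U=\nu V(0)/(\mu+\rho)$ and
$dV'(0)=\rho U\geq0$. So $V(0)\leq1$ by \eqref{sign}. Integrating
$-dV''V'=f(V)V'$ over $(0,+\infty)$ yields
\[\Big(\frac{\nu\rho}{\mu+\rho}\Big)^2V(0)^2=2d\int_{V(0)}^1f(s)\,ds.\]
As functions of $V(0)\in(0,1]$, the left side is nondecreasing and the right side
is strictly decreasing. This determines $V(0)$, hence $U$, $V'(0)$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} part (i)]
By Proposition~\ref{uniq}, the pairs $Z_1$ and $Z_2$ of Lemma~\ref{trap} are one
and the same pair $(U,V(y))$, whatever $Z$ is. Thus
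\begin{equation}\label{conv}
\text{every nonzero solution converges to $(U,V)$, locally uniformly in }\ol\Omega.
\end{equation}
In particular, every positive bounded stationary solution equals $(U,V)$.
\end{proof}

\section{Propagation}\label{s4}

The reflection $x\mapsto-x$ changes $q$ into $-q$. It is therefore enough to
treat $x\geq0$ and $w_*^+$.

\subsection{Exponential solutions}

Set
\[\chi(\beta)=\frac{d\mu\beta}{\nu+d\beta},\qquad
\Theta(\beta)=d\beta^2+\chi(\beta),\qquad
m(\alpha)=(D-d)\alpha^2+q\alpha+g_0-f_0.\]
The function $\Theta$ is a smooth bijection of $[0,+\infty)$ with $\Theta'>0$.
For $\alpha>0$, define
\begin{equation}\label{Lam}
\beta(\alpha)=\Theta^{-1}\big(m(\alpha)_+\big),\qquad
\Lambda(\alpha)=f_0+d\alpha^2+d\beta(\alpha)^2.
\end{equation}
The function $\beta(\cdot)$ is locally Lipschitz, and smooth where it is positive.
The inequality $\Theta(\beta(\alpha))\geq m(\alpha)$ reads
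\begin{equation}\label{road}
\Lambda(\alpha)\geq D\alpha^2+q\alpha+g_0-\chi(\beta(\alpha)),
\qquad\text{with equality if }\beta(\alpha)>0.
\end{equation}
We shall prove that $w_*^+$ equals
\begin{equation}\label{speed}
w_*:=\min_{\alpha>0}\frac{\Lambda(\alpha)}\alpha.
\end{equation}
Since $\Lambda(\alpha)/\alpha\geq f_0/\alpha+d\alpha$, the minimum is attained and
$w_*\geq c_K$. Fix a minimiser $\alpha_*$ and put
\[\beta_*=\beta(\alpha_*),\qquad\gamma=\frac\mu{\nu+d\beta_*},\qquad
\ell=\frac d{\nu+d\beta_*}.\]
Then $\chi(\beta_*)=\mu-\nu\gamma=d\beta_*\gamma$ and
$\chi'(\beta_*)=\nu\gamma\ell$. By \eqref{Lam} and \eqref{road}, the pair
\[E=e^{-\alpha_*(x-w_*t)}\big(1,\gamma e^{-\beta_*y}\big)\]
is a supersolution of \eqref{lin} with $\lambda=0$. Because $f(s)\leq f_0s$ and
$g(s)\leq g_0s$, all its positive multiples are supersolutions of \eqref{sys}.

\subsection{Spreading}

The next proposition is the core of the proof.

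\begin{proposition}\label{key}
If $w_*>c_K$, there is a bump of speed $c=w_*-\e$ whenever
$0<\e\leq\frac12\alpha_*\min(d,D)$.
\end{proposition}

\begin{proof}
Step 1. \emph{The minimality condition.} We have $\beta_*>0$. Indeed, otherwise
$\beta(\alpha)^2=O(|\alpha-\alpha_*|^2)$, so $\alpha_*$ is a critical point of
$f_0/\alpha+d\alpha$, and $w_*=c_K$. Thus, near $\alpha_*$, $\Lambda$ is smooth
and \eqref{road} is an equality. Minimality gives $w_*=\Lambda'(\alpha_*)$. With
$\sigma=\beta'(\alpha_*)$, differentiating \eqref{Lam} and \eqref{road} yields
\begin{equation}\label{tang}
c-2d\alpha_*=2d\beta_*\sigma-\e,\qquad
c-q-2D\alpha_*=-\nu\gamma\ell\sigma-\e.
\end{equation}

Step 2. \emph{Factoring out the exponential.} Let $\lambda=\alpha_*\e/2$, so that
$\Lambda(\alpha_*)-c\alpha_*=2\lambda$ and $\e^2\leq\lambda\min(d,D)$. We look for
\[W=e^{-\alpha_*x}\big(\phi(x),\ \gamma e^{-\beta_*y}\psi(x,y)\big).\]
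Substitute $W(x-ct,y)$ in \eqref{lin}, and use \eqref{Lam} and the equality in
\eqref{road}. The three conditions for a subsolution become
\begin{gather}
D\phi''+(c-q-2D\alpha_*)\phi'+\nu\gamma\big(\psi(x,0)-\phi\big)+\lambda\phi\geq0,
\label{a}\\
d\Delta\psi+(c-2d\alpha_*)\psi_x-2d\beta_*\psi_y+\lambda\psi\geq0,\label{b}\\
\psi(x,0)-\ell\psi_y(x,0)\leq\phi(x).\label{c}
\end{gather}

Step 3. \emph{The cut-off.} Take $\phi=H(p)$ and $\psi=H(P)$, where
\[p(x)=x^2-\sigma^2\ell^2,\qquad P(x,y)=\big(x+\sigma(y+\ell)\big)^2+y^2.\]
Both polynomials have positive definite Hessian. So $\phi$ and $\psi$ are
nonnegative, $C^2$ and compactly supported, and $\phi(0)>0$ for $R>0$. On $y=0$,
\begin{equation}\label{gap}
P-p=2\sigma\ell(x+\sigma\ell)=\ell P_y.
\end{equation}

By \eqref{gap} and the convexity of $H$, on $y=0$ we have
\[\psi-\ell\psi_y=H(P)+H'(P)(p-P)\leq H(p)=\phi,\]
which is \eqref{c}.

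Next, \eqref{tang} gives, for $y\geq0$,
\[d\Delta P+(c-2d\alpha_*)P_x-2d\beta_*P_y
=2d(2+\sigma^2)-4d\beta_*y-\e P_x\leq C_1+\e|\nabla P|,\]
with $C_1=2d(2+\sigma^2)$. Since $H'\leq0$, the left side of \eqref{b} is at least
\[dH''(P)|\nabla P|^2+H'(P)\big(C_1+\e|\nabla P|\big)+\lambda H(P).\]
This is nonnegative for large $R$, by Lemma~\ref{cut}.

Finally, \eqref{tang} and \eqref{gap} give, on $y=0$,
\[Dp''+(c-q-2D\alpha_*)p'+\nu\gamma(P-p)
=2D+2\nu\gamma\sigma^2\ell^2-\e p'\leq C_2+\e|p'|,\]
with $C_2=2D+2\nu\gamma\sigma^2\ell^2$. By convexity,
$\psi-\phi\geq H'(p)(P-p)$ there. So the left side of \eqref{a} is at least
\[DH''(p)|p'|^2+H'(p)\big(C_2+\e|p'|\big)+\lambda H(p),\]
which is again nonnegative for large $R$, by Lemma~\ref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} part (ii)]
Let $Z$ have a nonzero, compactly supported initial datum. A multiple of $E$ lies
above $Z$ at $t=0$, hence at all times. As $\beta_*\geq0$, this gives \eqref{out}
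with $w_*^+=w_*$.

Now let $0<c'<w_*$. There is a bump $W$ of some speed $c\in(c',w_*)$, by
Lemma~\ref{field} if $w_*=c_K$ and by Proposition~\ref{key} otherwise. Take $\eta$
as in \eqref{above} and $M$ large. Let $\ul Z$ and $\ol Z$ be the solutions with
data $\eta W$ and $M(\nu,\mu)$. Given $x\geq0$, apply \eqref{above} with
$\tau=x/c$, and compare $Z$, from time $1+\tau$ on, with the corresponding
translate of $\ul Z$. Since $\ol Z$ is independent of $x$, we get
\[\ul Z(0,y,t-1-x/c)\leq Z(x,y,t)\leq\ol Z(0,y,t)\qquad\text{for }t\geq1+x/c.\]
If $0\leq x\leq c't$, then $t-1-x/c\geq(1-c'/c)t-1$, which tends to $+\infty$. By
\eqref{conv}, both bounds converge to $(U,V(y))$, uniformly for $0\leq x\leq c't$
and $0\leq y\leq a$. Together with its reflection, this is \eqref{in}.
\end{proof}

\subsection{Spreading velocity}

\begin{proof}[Proof of Theorem \ref{main} part (iii)]
Let $\alpha_K=\sqrt{f_0/d}$. By \eqref{Lam},
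\[\frac{\Lambda(\alpha)}\alpha
=c_K+\frac d\alpha\Big((\alpha-\alpha_K)^2+\beta(\alpha)^2\Big).\]
The minimum in \eqref{speed} being attained, $w_*=c_K$ if and only if
$\beta(\alpha_K)=0$. This means that
\[m(\alpha_K)=f_0\Big(\frac Dd-2+\frac{g_0}{f_0}+\frac q{\sqrt{df_0}}\Big)\leq0.
\qedhere\]
\end{proof}

\section{The limits of large diffusion and large transport}\label{s5}

We prove Theorem~\ref{limits}, again for $w_*^+=w_*$. Let
$b(r)=d\,[\Theta^{-1}(r_+)]^2$, a continuous function independent of $D$ and $q$.
By \eqref{Lam}, \eqref{road} and $\chi<\mu$,
\begin{equation}\label{low}
\Lambda(\alpha)=f_0+d\alpha^2+b(m(\alpha))
\geq\max\big(f_0,\ D\alpha^2+q\alpha+g_0-\mu\big).
\end{equation}

\subsection{Large diffusion}

The ratio $w_*/\sqrt D$ is the minimum over $s>0$ of $\Lambda(s/\sqrt D)/s$. As
$D\to+\infty$, these functions converge locally uniformly to
\[F_1(s)=\frac{f_0+b(s^2+g_0-f_0)}s.\]
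For $D\geq q^2$, \eqref{low} bounds them from below by
$\max\big(f_0/s,\ s-1+(g_0-\mu)/s\big)$, which tends to $+\infty$ at $0$ and at
$+\infty$. Hence $w_*/\sqrt D\to\min F_1$, a positive number independent of $q$.

\subsection{Large transport}

For $q>0$, the ratio $w_*/q$ is the minimum over $s>0$ of $\Lambda(s/q)/s$. As
$q\to+\infty$, these functions converge locally uniformly to
\[F_2(s)=\frac{f_0+b(s+g_0-f_0)}s.\]
By \eqref{low}, they are bounded from below by
$\max\big(f_0/s,\ 1+(g_0-\mu)/s\big)$, which tends to $+\infty$ at $0$ and to $1$
at $+\infty$. For large $s$,
\[F_2(s)=1+\frac{g_0-\chi\big(\Theta^{-1}(s+g_0-f_0)\big)}s,\]
so $F_2(+\infty)=1$. It follows that $w_*/q\to\inf F_2\in(0,1]$, which is
independent of $D$. If $g_0\geq\mu$, the lower bound gives $\inf F_2=1$. If
$g_0<\mu$, then $F_2(s)<1$ for large $s$, because $\chi(+\infty)=\mu$. This
proves Theorem~\ref{limits}.

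\end{document}
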